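\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hs}{\mathrm{hs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Central measures on compact semisimple Lie groups]{Central probability measures on compact semisimple Lie groups---regularity, functional calculus and Kolmogorov's uniform limit theorem}
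\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a compact connected semisimple Lie group the $n$th convolution power of every central probability measure is within total variation distance $C/n$ of an infinitely divisible measure, where $C$ depends only on the group. The rate is exact, and uniform approximation fails on every other compact connected Lie group. The proof rests on a functional calculus: all sufficiently differentiable functions operate on the Fourier transforms of central measures, with uniform bounds. It follows that every central Hunt semigroup is analytic on $L^1$ and on the continuous functions, in the whole right half-plane if it is symmetric. On simple groups we also determine, up to constants, the Sobolev and H\"older norms of the transition densities of all central L\'evy processes. This gives necessary and sufficient conditions for these degrees of regularity at each fixed time.
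\end{abstract}

\maketitle

\section{Introduction}

The heat semigroup is the best understood convolution semigroup on a compact Lie group. Its measures have smooth densities of known size, it extends analytically to complex time as a semigroup on $L^1$, and smooth compactly supported functions of its generator have uniformly integrable kernels at all scales. It also approximates random walks with small steps. One would like to know how much of this remains true for L\'evy processes with jumps.

The convolution semigroups of these processes were classified by Hunt \cite{Hu} (see also \cite{He}). On the circle little is true of them in general. Their measures can be singular although there are infinitely many jumps \cite{HW}, and Fourier coefficients give poor control of total variation (the Wiener--Pitt phenomenon, see \cite{Ru}). Applebaum \cite{Ap} proposed the central, or conjugation-invariant, semigroups as a class that keeps some of the structure of the heat semigroup. He studied mainly those whose symbol is a function of the Casimir eigenvalue, and examined their densities, generators and traces. His conjecture on the traces of stable semigroups was proved by Ba\~nuelos and Baudoin \cite{BB}. For other central semigroups there are sufficient conditions for regular densities \cite{Li,LW}, and criteria in terms of the Fourier transform \cite{Ap2}.

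Our aim is to treat all central measures on a compact connected semisimple Lie group $G$, with constants that depend on $G$ alone. The main probabilistic result concerns a problem of Kolmogorov. He proved \cite{Ko} that the $n$th convolution power of a distribution on $\R$ is close to an infinitely divisible one, uniformly over all distributions, in the supremum distance between distribution functions. Arak found the exact rate $n^{-2/3}$ (see \cite{AZ}), and Zaitsev \cite{Za} showed that the theorem is false in the total variation norm $\|\cdot\|$. We prove that
\begin{equation}\label{intro1}
\sup_{\mu\text{ central}}\ \inf_{D\text{ infinitely divisible}}\|\mu^{*n}-D\|\asymp\frac1n\qquad(n\to\infty),
\end{equation}
where $\mu$ and $D$ are probability measures on $G$. No density or scaling condition is imposed, and $\mu$ may depend on $n$. Uniformity is the whole difficulty, because the steps of the walk may lie on singular conjugacy classes at arbitrarily many scales.

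Behind (\ref{intro1}) is the inequality
\begin{equation}\label{intro2}
\|e^{i\mu}\|\le C(1+\|\mu\|)^{N_0},
\end{equation}
which holds for every complex central measure with real Fourier coefficients. It implies that functions of finite smoothness operate on the Fourier transforms of central measures. On the circle only analytic functions operate \cite{HKKR}. Ragozin \cite{Ra} proved that high convolution powers of continuous central measures on a simple group are absolutely continuous, and used this to describe the spectra of central measures. Inequality (\ref{intro2}) is a uniform counterpart of his results, and it allows us to turn $L^2$ estimates into total variation estimates.

The paper is arranged in the following way. Section~\ref{s2} contains notation and a character estimate. In Section~\ref{s3} we solve the regularity problem on simple groups. To a central semigroup we attach an explicit Bernstein function $f$, and we show, for example, that for $1<p<\infty$ the measure at time $t$ has a density in $L^p$ if and only if
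\[
\int_1^\infty u^{(p-1)\dim G/2-1}e^{-ptf(u)}\,du<\infty .
\]
The closest Euclidean result known to us, due to Knopova and Schilling \cite{KS}, characterizes smoothness at all times simultaneously for isotropic processes. In Section~\ref{s4} we prove (\ref{intro2}). In Section~\ref{s5} we deduce that all central Hunt semigroups are analytic on $L^1(G)$ and $C(G)$, and we obtain a multiplier theorem for symmetric generators. Analyticity was known on $L^p$, $1<p<\infty$, for symmetric semigroups \cite{St}, and on $L^1$ for subordinated heat semigroups (see \cite{GT}). In Section~\ref{s6} we prove (\ref{intro1}) and show that semisimplicity is necessary. We do not try to optimize $N_0$ or the dependence of the constants on $G$.

\section{Central measures and characters}\label{s2}

\subsection{Notation}
Except in Theorem~\ref{torus}, $G$ is a compact connected semisimple Lie group of dimension $d>0$, with Lie algebra $\g$, neutral element $e$ and finite centre $Z$. We call $G$ \emph{simple} if $\g$ is simple. We use normalized Haar measure and the bi-invariant metric given by the Killing form. The letters $C$ and $c$ denote positive constants that depend only on $G$, and $x\asymp y$ means $cx\le y\le Cx$. We put
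\[
|g|=\dist(g,Z),\qquad \Omega=\{g\in G:\dist(g,e)=|g|\}.
\]
The function $|\cdot|$ is subadditive and invariant under conjugation and inversion. Since $\Ad$ embeds $G/Z$ in a space of matrices,
\begin{equation}\label{Ad}
|gh^{-1}|\asymp\|\Ad g-\Ad h\|.
\end{equation}
The set $\Omega$ is a neighbourhood of $e$, and its translates by $Z$ cover $G$.

Let $\M$ be the commutative Banach algebra of complex central measures. We write convolution as a product, and $\delta=\delta_e$. Let $\sigma_g$ be the invariant probability measure on the conjugacy class of $g$, so that $\mu=\int\sigma_g\,\mu(dg)$ for $\mu\in\M$. For a finite positive measure $\nu$ we write $\Poi(\nu)=\exp(\nu-\nu(G)\delta)$ for the compound Poisson distribution.

An irreducible representation $\pi$ has dimension $d_\pi$, Casimir eigenvalue $\kappa_\pi\ge0$ and normalized character $\varphi_\pi=d_\pi^{-1}\tr\pi$. For any measure $\beta$ put $\pi(\beta)=\int\pi\,d\beta$. Then $\sum_\pi d_\pi\|\pi(\beta)\|_\hs^2$ is finite exactly when $\beta$ has a density in $L^2$, and it equals the squared norm of that density. If $\mu\in\M$, then $\pi(\mu)$ is the scalar
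\[
\hat\mu(\pi)=\int\varphi_\pi\,d\mu .
\]
We call $\mu$ \emph{Hermitian} if it equals its adjoint $\mu^*$, where $\mu^*(B)=\overline{\mu(B^{-1})}$. This holds exactly when $\hat\mu$ is real. We will use Weyl's law, on $G$ and on $G/Z$, in the form
\begin{equation}\label{weyl}
\sum_{\kappa_\pi\le v}d_\pi^2\sim Cv^{d/2}\qquad(v\to\infty).
\end{equation}

A \emph{central semigroup} is a weakly continuous convolution semigroup $(\mu_t,t\ge0)$ of central probability measures with $\mu_0=\delta$. Its symbol $\psi$ is defined by $\hat\mu_t=e^{-t\psi}$.

\subsection{Littlewood--Paley kernels}
Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[4,\infty)$. For $j\in\Z$ define $S_j\in\M$ by $\hat S_j(\pi)=\zeta(4^{-j}\kappa_\pi)$. Then $S_j$ has total mass $1$, and $S_jS_k=S_j$ if $j<k$. For $j\ge0$, the derivatives of order $k$ of the density of $S_j$ are $O(2^{j(d+k)}(1+2^j\dist(y,e))^{-n})$ for every $n$ (see, e.g., \cite{GM,SS}). For large negative $j$, the measure $S_j$ is Haar measure. Hence, for all $j\in\Z$ and $X\in\g$,
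\begin{gather}
\|S_j\|\le C,\qquad \int\dist(y,e)^2\,|S_j|(dy)\le C4^{-j},\label{LP1}\\
\|(\sigma_{\exp X}-\delta)S_j\|\le C4^j|X|^2.\label{LP2}
\end{gather}
The last bound is Taylor's formula, in which the linear term vanishes because $\int_G\Ad(k)X\,dk=0$.

\subsection{A character estimate}
Decay estimates for characters and for their Lie algebra analogues can be found in \cite{Ra,Ha,ER,Zh,LZ}. We need only a weak rate of decay, but it must be uniform and have no constant factor in front. We therefore give a proof.

\begin{prop}\label{char}
If $G$ is simple, there is $\gamma\in(0,1/4]$ such that for all $\pi$, $g\in G$ and $X\in\g$,
\begin{align}
|\varphi_\pi(g)|&\le(1+\kappa_\pi|g|^2)^{-\gamma},\label{c1}\\
|1-\varphi_\pi(\exp X)|&\le\kappa_\pi|X|^2.\label{c2}
\end{align}
\end{prop}

\begin{proof}
Since $\g$ is simple,
\begin{equation}\label{trace}
\tr d\pi(X)=0,\qquad -\tr d\pi(X)^2=d_\pi\kappa_\pi|X|^2/d .
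\end{equation}
Together with $|e^{iy}-1-iy|\le y^2/2$, this gives (\ref{c2}).

For (\ref{c1}) we may assume that $\pi$ is nontrivial and $g\notin Z$. Put $x=\kappa_\pi|g|^2$. Take a maximal torus containing $g$, and regard the highest weight $\Lambda$ of $\pi$ as an element of its Lie algebra. Then $|\Lambda|^2\asymp\kappa_\pi$. By (\ref{Ad}) there is a root $\alpha$ whose character takes a value $e^{2i\vartheta}$ at $g$ with $s:=|\sin\vartheta|\asymp|g|$. Let $H$ be its coroot.

Decompose the space of $\pi$ into $\alpha$-strings, that is, into irreducible modules for the torus together with the root subgroup of $\alpha$. On a string of dimension $\ell$, the operator $-i\,d\pi(H)$ has the eigenvalues $\ell-1,\ell-3,\dots,1-\ell$. The normalized trace of $g$ there has modulus
\begin{equation}\label{string}
b_\ell=\frac{|\sin\ell\vartheta|}{\ell s}\le\min\Big\{\frac1{\ell s},\ 1-c\min\big(1,(\ell^2-1)s^2\big)\Big\}.
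\end{equation}
The first bound implies the second if $\ell s\ge2$. Otherwise we may take $0<\vartheta\le\pi/2$, so that $\ell\vartheta<\pi$, and keep the terms with $|j-k|\le\ell/2$ in the identity $1-b_\ell^2=2\ell^{-2}\sum_{j,k=1}^\ell\sin^2((j-k)\vartheta)$.

Let $L$ be the dimension of a string chosen with probability proportional to its dimension. Then $|\varphi_\pi(g)|\le\E b_L$. We have $L^2\le C\kappa_\pi$, and (\ref{trace}) gives $\E(L^2-1)=3\kappa_\pi|H|^2/d$. So (\ref{string}) yields
\begin{equation}\label{near}
|\varphi_\pi(g)|\le1-c\min(1,x).
\end{equation}

We next show that short strings are rare. Let $\Pi$ be the spectral projection of $-i\,d\pi(H)$ for $[-M,M]$, and let $v$ be a unit highest weight vector. By Schur orthogonality,
\[
\PP(L\le M)\le d_\pi^{-1}\tr\Pi=\int_G\|\Pi\pi(k)v\|^2\,dk .
\]
Put $F(k)=\langle\Ad(k)\Lambda,H\rangle$. Raising operators annihilate $v$, and each standard lowering operator sends it to a vector of squared norm at most $C|\Lambda|$. Expanding $\Ad(k^{-1})H$ in root vectors, we find
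\[
\|(-i\,d\pi(H)-F(k))\pi(k)v\|^2\le C|\Lambda|.
\]
Thus $\|\Pi\pi(k)v\|^2\le C|\Lambda|/M^2$ whenever $|F(k)|\ge2M$.

The function $F$ has $L^2$ norm $|\Lambda||H|/\sqrt d$ and lies in a fixed finite-dimensional space of real-analytic functions. On the unit sphere of such a space we have $\vol\{|F|\le\varepsilon\}\le C\varepsilon^{\gamma_0}$ for some $\gamma_0\in(0,1]$. Indeed, near each pair $(F,k)$ a directional derivative of some order is bounded away from zero, so the one-dimensional sublevel set estimate (see \cite{CCW}) and compactness apply. Hence
\[
\PP(L\le M)\le C(M/|\Lambda|)^{\gamma_0}+C|\Lambda|/M^2 .
\]
Apply this with $\max(M,|\Lambda|^{2/3})$ in place of $M$, and recall that $L\ge1$. We obtain $\PP(L\le M)\le C(M/|\Lambda|)^{\gamma_0/3}$ for all $M>0$. For $x\ge1$, the choice $M=|\Lambda|x^{-1/4}$ gives
\[
|\varphi_\pi(g)|\le\PP(L\le M)+(Ms)^{-1}\le Cx^{-\gamma_0/12}.
\]
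If $\gamma$ is small enough, this proves (\ref{c1}) for large $x$, and (\ref{near}) proves it for the remaining $x$.
\end{proof}

\begin{cor}\label{stolz}
Let $G$ be semisimple, and let $\mu$ be a central probability measure with $\mu(\Omega)\ge1/\#Z$. Then $|1-\hat\mu(\pi)|\le C(1-|\hat\mu(\pi)|)$ for all $\pi$.
\end{cor}

\begin{proof}
Choose measurably a nearest central element $z(g)$ to $g$, with $z(g)=e$ on $\Omega$, and write $g=z(g)\exp X$ with $|X|=|g|$. Let $X_a$ be the components of $X$ in the simple ideals of $\g$. By minimality, $|X_a|$ is the distance from $\exp X_a$ to the centre of the corresponding factor of the universal cover. On that cover $\pi$ is a tensor product of representations $\pi_a$. Put $y=\min(1,\max_a\kappa_{\pi_a}|X_a|^2)$. Proposition~\ref{char} gives
\[
|\varphi_\pi(g)-\varphi_\pi(z(g))|\le Cy\le C(1-|\varphi_\pi(g)|).
\]
So $x_0=\int\varphi_\pi(z(g))\,\mu(dg)$ satisfies $|\hat\mu(\pi)-x_0|\le C(1-|\hat\mu(\pi)|)$. Now $x_0$ is a convex combination of $\#Z$th roots of unity in which $1$ has weight $p\ge1/\#Z$. Therefore $1-|x_0|^2\ge cp(1-p)\ge c|1-x_0|$, and the result follows from the triangle inequality.
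\end{proof}

\section{Regularity of densities}\label{s3}

In this section $G$ is simple, and constants may also depend on the indices $s,p,q$ of the function spaces. We write $p'$ for the conjugate exponent. By Hunt's formula \cite{Hu} and (\ref{trace}), the symbols of central semigroups are exactly the functions
\begin{equation}\label{LK}
\psi(\pi)=b\kappa_\pi+\int(1-\varphi_\pi(g))\,\nu(dg),
\end{equation}
where $b\ge0$ and $\nu$ is a positive central measure on $G\setminus\{e\}$ with $\int\dist(g,e)^2\nu(dg)<\infty$. We attach to the semigroup the Bernstein function
\begin{equation}\label{bern}
f(u)=bu+\int(1-e^{-u|g|^2})\,\nu(dg).
\end{equation}
It depends on the sizes of the jumps and not on their directions.

\subsection{Besov norms}
Put $P_0=S_0$ and $P_j=S_j-S_{j-1}$ for $j\ge1$. The Besov norm $\|\mu\|_{B^s_{p,q}}$ is the $\ell^q$ norm of the sequence $2^{js}\|P_j\mu\|_p$. It defines the same space as the usual construction in charts \cite{SS}.

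\begin{theorem}\label{besov}
Let $1<p\le\infty$ and $1\le q\le\infty$, and suppose that $a=(s+d/p')/2$ is positive. For every central semigroup and every $t>0$,
\[
\|\mu_t\|_{B^s_{p,q}}\asymp1+\big\|u^ae^{-tf(u)}\big\|_{L^q((0,\infty),\,du/u)} .
\]
In particular, the two sides are finite together. The constants do not depend on $b$, $\nu$ or $t$.
\end{theorem}

A comparison of $\psi(\pi)$ with $f(\kappa_\pi)$ up to constant factors would not suffice, since it would change $t$. We compare them after averaging over scales.

\begin{proof}
Rescaling $b$ and $\nu$, we may take $t=1$, and we write $\mu=\mu_1$. Choose $p_1\in(1,\infty)$ and $\lambda\in(0,1]$ with $1/2=\lambda/p+(1-\lambda)/p_1$. Put $\theta=\gamma/(32\max(p',p_1'))$ and
\begin{gather*}
f_\theta(u)=\theta bu+\int\big(1-(1+u|g|^2)^{-\theta}\big)\nu(dg),\\
w(u)=u^ae^{-f(u)},\qquad w_\theta(u)=u^ae^{-f_\theta(u)} .
\end{gather*}
Norms of functions of $u$ will be taken in $L^q(du/u)$.

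\emph{Step 1: averaging over scales.} If $\Gamma$ has the gamma distribution with shape $\theta$, then $f_\theta(u)=\E f(\Gamma u)$, and $\log\Gamma$ is integrable. By Jensen's inequality,
\[
w_\theta(u)=e^{-a\E\log\Gamma}\exp\big(\E\log w(\Gamma u)\big)\le C\,\E w(\Gamma u).
\]
Since $du/u$ is dilation invariant, Minkowski's inequality gives
\begin{equation}\label{jensen}
\|w_\theta\|\le C\|w\|.
\end{equation}

\emph{Step 2: the upper bound.} Let $j\ge1$ and $u\in J_j=[4^{j+1},4^{j+2})$. On the support of $\hat P_j$ we have $u/32\le\kappa_\pi\le u$. There (\ref{c1}) and Bernoulli's inequality give
\begin{equation}\label{c3}
|\varphi_\pi(g)|\le(1+u|g|^2)^{-\gamma/32}.
\end{equation}
Let $h_b$ be the Gaussian measure with coefficients $e^{-b\kappa_\pi}$, and let $\rho=h_b\sigma_{g_1}\cdots\sigma_{g_n}$. Then $\|P_j\rho\|_1\le C$. By (\ref{weyl}) and (\ref{c3}),
\[
\|P_j\rho\|_\infty\le\sum_\pi d_\pi^2|\hat P_j(\pi)\hat\rho(\pi)|\le C2^{jd}e^{-bu/32}\prod_i(1+u|g_i|^2)^{-\gamma/32}.
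\]
For $r\in\{p,p_1\}$, interpolation between these bounds gives
\[
2^{-jd/r'}\|P_j\rho\|_r\le Ce^{-\theta bu}\prod_i(1+u|g_i|^2)^{-\theta}.
\]
Let $\nu'\le\nu$ be finite and central. Then $\mu$ is the convolution of $h_b\Poi(\nu')$ with a probability measure. Average the last bound over a Poisson point process $(g_i)$ of intensity $\nu'$, and let $\nu'$ increase to $\nu$. With $n_j(r)=2^{-jd/r'}\|P_j\mu\|_r$, the result is
\begin{equation}\label{up}
n_j(r)\le Ce^{-f_\theta(u)}\qquad(u\in J_j,\ r\in\{p,p_1\}).
\end{equation}
Thus $2^{js}\|P_j\mu\|_p\le Cw_\theta(u)$ on $J_j$, and the upper bound follows from (\ref{jensen}).

\emph{Step 3: the lower bound.} Let $u\in J_j$, and let $\pi$ be trivial on $Z$ with $4^j\le\kappa_\pi\le2\cdot4^j$. Then $\hat P_j(\pi)=1$. With $x=u|g|^2$, the bounds (\ref{c2}) and (\ref{c3}) give
\[
e^{-x}-\re\varphi_\pi(g)\le\min\big(x,2(1+x)^{-\theta}\big)\le C\big((1+x)^{-\theta}-e^{-x}\big).
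\]
The second inequality holds because $e^{-x}\le(1+x)^{-1}$ and $\theta\le1/2$. Integrating, we get
\[
\re\psi(\pi)\le f(u)+C(f(u)-f_\theta(u)).
\]
By Weyl's law on $G/Z$, the sum of $d_\pi^2$ over these $\pi$ is at least $c2^{jd}$ for $j\ge j_0$, where $j_0$ depends only on $G$. Plancherel's theorem therefore gives $n_j(2)\ge c\exp(-f-C(f-f_\theta))$ at the point $u$. Since $n_j(2)\le n_j(p)^\lambda n_j(p_1)^{1-\lambda}$, it follows from (\ref{up}) that
\[
2^{js}\|P_j\mu\|_p\ge c\,w(u)^Aw_\theta(u)^{1-A}\qquad(u\in J_j,\ j\ge j_0)
\]
for a constant $A>1$. The range $u<4^{j_0+1}$ contributes at most $C$ to $\|w\|$. H\"older's inequality and (\ref{jensen}) now yield
\[
\|w\|\le C+C\|\mu\|_{B^s_{p,q}}^{1/A}\|w\|^{1-1/A}.
\]
As $\|\mu\|_{B^s_{p,q}}\ge\|P_0\mu\|_p\ge1$, this proves the lower bound when $\|w\|<\infty$. In general, replace $b$ by $b+\varepsilon$. This makes $\|w\|$ finite and does not increase the Besov norm. Then let $\varepsilon\downarrow0$ and use monotone convergence.
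\end{proof}

\subsection{Criteria for regularity}
Let $W^{s,p}$ be the Sobolev (Bessel potential) space. We write $k_t$ for the density of $\mu_t$, and give its norm in a space the value $\infty$ if there is no density in that space.

\begin{cor}\label{reg}
The following hold for every central semigroup and every $t>0$.
\begin{enumerate}
\item If $1<p<\infty$ and $s\ge0$, then
\[
\|k_t\|_{W^{s,p}}^p\asymp1+\int_1^\infty u^{(sp+d(p-1))/2-1}e^{-ptf(u)}\,du .
\]
\item If $s>0$ is not an integer, then $\|k_t\|_{C^s}\asymp1+\sup_{u\ge1}u^{(s+d)/2}e^{-tf(u)}$.
\item The measure $\mu_t$ has a $C^\infty$ density if and only if $f(u)/\log u\to\infty$ as $u\to\infty$.
\item If the semigroup is symmetric, then $\mu_t$ has a bounded density if and only if $I=\int_1^\infty u^{d/2-1}e^{-tf(u)}du$ is finite. The density is then continuous, and $k_t(e)\asymp1+I$.
\end{enumerate}
\end{cor}

\begin{proof}
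Take $1<p_0<p<p_2$ and define $s_0,s_2$ by $s_i+d/p_i'=s+d/p'$. The embeddings of Franke \cite{Fr} and Jawerth \cite{Ja}, applied in charts, state that $B^{s_0}_{p_0,p}\subset W^{s,p}\subset B^{s_2}_{p_2,p}$ continuously. Theorem~\ref{besov} gives the same expression for the two outer norms, which proves (1). Part (2) holds because $C^s=B^s_{\infty,\infty}$, and it implies (3).

For (4), the coefficients $e^{-t\psi}$ are positive and $\sum d_\pi^2e^{-t\psi(\pi)}=\|k_{t/2}\|_2^2\asymp1+I$. If this sum is finite, the Fourier series of $\mu_t$ converges uniformly and the sum is $k_t(e)$. If $k_t$ is bounded, the sum equals $\lim_{\varepsilon\to0}(h_\varepsilon*k_t)(e)\le\|k_t\|_\infty$.
\end{proof}

\subsection{Examples}
In both examples $b=0$, so that
\[
f(u)=\int_0^\infty e^{-x}\,\nu\{|g|^2>x/u\}\,dx .
\]

\begin{example}[Logarithmic tails]
Suppose that, with $\alpha>0$,
\[
\nu\{|g|>r\}=\alpha\log(1/r)+\beta\log\log(1/r)+O(1)\qquad(r\to0).
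\]
Then $f(u)=\frac\alpha2\log u+\beta\log\log u+O(1)$. So $k_t\in W^{s,p}$ if and only if either $\alpha t>s+d/p'$, or $\alpha t=s+d/p'$ and $\beta pt>1$. The Laplace distribution of \cite{Ap} has $\alpha=2$, $\beta=0$ and $t=1$. The same test applies to the singular L\'evy measure $\sum_{j\ge1}\sigma_{\exp(e^{-j}X)}$, with $X\ne0$ small, for which $\alpha=1$ and $\beta=0$.
\end{example}

\begin{example}[Stable-type tails]
If $\nu\{|g|>r\}$ is comparable to $r^{-\alpha}$ for small $r$, with $0<\alpha<2$, then $\|k_t\|_{W^{s,p}}$ is comparable to $t^{-(s+d/p')/\alpha}$ for $t\le1$. This does not depend on which conjugacy classes carry the jumps.
\end{example}

\section{Functions of central measures}\label{s4}

\subsection{Products of conjugacy classes}
We first prove a scale-invariant form of Ragozin's smoothing theorem \cite{Ra}. The classes below may have very different sizes. For this reason we cut them into arcs of a common length before using Plancherel's theorem.

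\begin{prop}\label{smooth}
Let $G$ be simple, and fix an integer $m$ with $\gamma m>d/2+2$. If $|g_1|,\dots,|g_m|\ge r>0$, then for all $y\in G$,
\[
\|(\sigma_y-\delta)\sigma_{g_1}\cdots\sigma_{g_m}\|\le C\dist(y,e)^2/r^2 .
\]
\end{prop}

\begin{proof}
We may assume that $\dist(y,e)\le r$. Given $g$ with $|g|\ge r$, use (\ref{Ad}) to choose a unit vector $W\in\g$ with $|W-\Ad(g)W|\asymp|g|$. The curve
\[
g(\theta)=\exp(\theta W)\,g\exp(-\theta W)
\]
has constant speed $|W-\Ad(g)W|$. Let $D$ be the operator $B\mapsto[\ad W,B]$ on $\operatorname{End}(\g)$. Then $\|D\|\le C$ and $\Ad g(\theta)=e^{\theta D}\Ad g$. Moreover $D\Ad g=\ad(W-\Ad(g)W)\Ad g$ has norm comparable to $|g|$. So, by (\ref{Ad}), there is a constant $\theta_0>0$ such that
\[
|g(\theta)g(\theta')^{-1}|\ge c|g|\,|\theta-\theta'|\qquad(0\le\theta,\theta'\le\theta_0).
\]
Let $\beta_g$ be the law of $g(\theta)$ when $\theta$ is uniform on $[0,\theta_0r/|g|]$. It is carried by a ball of radius $Cr$. By (\ref{c1}), and since $2\gamma<1$,
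\begin{equation}\label{arc}
\begin{split}
\frac{\|\pi(\beta_g)\|_\hs^2}{d_\pi}&=\iint\varphi_\pi(x_1x_2^{-1})\,\beta_g(dx_1)\beta_g(dx_2)\\
&\le\int_0^1\!\!\int_0^1(1+c\kappa_\pi r^2|s-s'|^2)^{-\gamma}\,ds\,ds'\le C(1+\kappa_\pi r^2)^{-\gamma}.
\end{split}
\end{equation}

Conjugate $\beta_{g_1},\dots,\beta_{g_m}$ by independent Haar distributed elements, and let $\beta$ be the convolution of the resulting measures. Then $\E\beta=\sigma_{g_1}\cdots\sigma_{g_m}$. By Schur's lemma, the average of $\pi(k)BB^*\pi(k)^*$ over $k\in G$ is the scalar $\|B\|_\hs^2/d_\pi$. Applying this $m$ times and using (\ref{arc}), we get
\[
\E\|\pi(\beta)\|_\hs^2\le Cd_\pi(1+\kappa_\pi r^2)^{-\gamma m}.
\]
The metric is bi-invariant, so $(\sigma_y-\delta)\beta$ is carried by a ball of radius $Cr$. The Cauchy--Schwarz inequality, Plancherel's theorem, (\ref{c2}) and (\ref{weyl}) now give
\[
\E\|(\sigma_y-\delta)\beta\|\le Cr^{d/2}\dist(y,e)^2\Big(\sum_\pi d_\pi^2\kappa_\pi^2(1+\kappa_\pi r^2)^{-\gamma m}\Big)^{1/2}\le C\frac{\dist(y,e)^2}{r^2}.
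\]
The result follows because $\|\E\,\cdot\,\|\le\E\|\cdot\|$.
\end{proof}

\subsection{Growth of exponentials}
We return to semisimple groups.

\begin{theorem}\label{master}
There is an integer $N_0$, depending only on $G$, such that
\[
\|e^{i\mu}\|\le C(1+\|\mu\|)^{N_0}
\]
for every Hermitian $\mu\in\M$.
\end{theorem}

The idea is to divide the frequencies into polynomially many bands. On each band we split $\mu$ into large jumps, which are smoothed by Proposition~\ref{smooth}, a part of bounded mass, and a remainder that is confined in space. The remainder is treated by an argument that goes back to Dixmier \cite{Di}.

\begin{proof}
Lifting $\mu$ to the universal cover, with equal weight on each sheet, we may assume that $G=G_1\times\dots\times G_l$ with simple factors. We regard measures on $G_a$ as measures on $G$, and write $S^a_j$ for the kernels of $G_a$. Put $S^a_{-\infty}=0$ and $S^a_\infty=\delta$. Take $m$ as in Proposition~\ref{smooth} for all the factors. Let $\tau=2+\|\mu\|$ and $L=C_0\tau^{m}$, where $C_0$ is a large constant.

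\emph{Step 1: the bands.} Fix $a$. Choose a set $\mathcal R_a$ of at most $\tau$ positive numbers such that $|\mu|\{g:|g_a|\in I\}\le1$ for every interval $I\subset(0,\infty)$ disjoint from $\mathcal R_a$. The points at which $r\mapsto|\mu|\{0<|g_a|\le r\}$ first reaches or passes $1,2,\dots$ will do. Call $n\in\Z$ \emph{critical} if $[2^{-n}/L,2^{1-n}L]$ meets $\mathcal R_a$. There are at most $C\tau\log L$ critical integers.

Partition $\Z$ into the critical singletons and the maximal intervals of noncritical integers. To a member $(j,k]$ of this partition, where $-\infty\le j<k\le\infty$, attach $S^a_k-S^a_j$. These measures sum to $\delta$. Hence $\delta$ is the sum of at most $(C\tau\log L)^l$ products
\[
P=\prod_{a=1}^l(S^a_{k_a}-S^a_{j_a}),
\]
each of norm at most $C$. It suffices to bound $\|Pe^{i\mu}\|$ by a fixed power of $\tau$.

Fix $P$, and let $A$ be the set of $a$ for which $(j_a,k_a]$ is a critical singleton. Say that $g$ is \emph{large} in $a$ if $|g_a|>L2^{-j_a}$, \emph{small} in $a$ if $|g_a|\le2^{-k_a}/L$, and \emph{intermediate} in $a$ otherwise. By restricting $\mu$ to disjoint sets, write
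\[
\mu=\mu_1+\dots+\mu_l+\mu'+\mu''.
\]
Here $\mu_a$ is carried by the elements for which $a$ is the first large coordinate. The measure $\mu'$ is carried by the remaining elements that are intermediate in some $a\notin A$. Thus $\mu''$ is carried by the elements that are small in all $a\notin A$ and large in no $a\in A$. All these measures are central and Hermitian.

For $a\notin A$ the intermediate range is an interval disjoint from $\mathcal R_a$. So $\|\mu'\|\le l$, and
\begin{equation}\label{mid}
\|e^{i\mu'}\|\le C .
\end{equation}

\emph{Step 2: large jumps.} If $j_a=-\infty$, then $\mu_a=0$. Otherwise put $Q=\delta-S^a_{j_a-1}$, so that $PQ=P$ and $Q=\int(\delta-\sigma_y)\,S^a_{j_a-1}(dy)$. Expand $\mu_a^m$ as an integral of products of class measures. Proposition~\ref{smooth} in the factor $G_a$ and (\ref{LP1}) give
\[
\|Q\mu_a^m\|\le C\tau^m\,\frac{4^{-j_a}}{(L2^{-j_a})^2}=\frac{C\tau^m}{L^2}\le1 .
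\]
For $n=mu+v$ with $0\le v<m$ we have $P\mu_a^n=P(Q\mu_a^m)^u\mu_a^v$. Summing the exponential series, we find $E_a\in\M$ with
\begin{equation}\label{far}
Pe^{i\mu_a}=PE_a,\qquad\|E_a\|\le3\tau^m .
\end{equation}

\emph{Step 3: removal of the small coordinates.} Let $S=\prod_{a\notin A}S^a_{k_a+1}$, so that $PS=P$. Let $\bar g$ be obtained from $g$ by replacing each $g_a$, $a\notin A$, with a nearest central element, chosen measurably. Put $\lambda_0=\int\sigma_{\bar g}\,\mu''(dg)$ and $\lambda=(\lambda_0+\lambda_0^*)/2$. By (\ref{LP2}), $\|S(\mu''-\lambda_0)\|\le C\tau/L^2\le1$. Since $S$ and $\mu''$ are Hermitian, also $\|S(\mu''-\lambda)\|\le1$. Therefore
\begin{equation}\label{small}
Pe^{i\mu''}=Pe^{i\lambda}e^{iS(\mu''-\lambda)},\qquad\|e^{iS(\mu''-\lambda)}\|\le3 .
\end{equation}
The measure $\lambda$ is Hermitian, has norm at most $\tau$, and is carried by the subgroup
\[
G'=\prod_{a\in A}G_a\times\prod_{a\notin A}Z(G_a).
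\]
On its support $|g_a|\le2L2^{-k_a}$ for all $a\in A$, because $j_a=k_a-1$ for these $a$.

\emph{Step 4: the remainder.} Let $S'=\prod_{a\in A}S^a_{k_a+1}$, so that $PS'=P$. Let $B\subset G'$ be the product over $a\in A$ of the balls in $G_a$ with centre $e$ and radius $c2^{-k_a}$, with the other coordinates equal to $e$. Let $\beta$ be the uniform probability measure on $B$. If $c$ is small, (\ref{LP2}) gives $\|S'(\delta-\beta)\|\le1/2$. Then $\delta-S'(\delta-\beta)$ has an inverse $R$ with $\|R\|\le2$, and
\begin{equation}\label{cut}
P=P\beta R .
\end{equation}
Put $n_0=\lceil6\tau\rceil$ and
\[
B'=\{g\in G':|g_a|\le3n_0L2^{-k_a}\text{ for all }a\in A\}.
\]
The terms of order at most $n_0$ in the series for $\beta e^{i\lambda}$ are carried by $B'$. The other terms have total norm at most $\sum_{n>n_0}\tau^n/n!\le1$. Convolution by $e^{i\lambda}$ is unitary on $L^2(G')$. So, with volumes taken in $G'$, the Cauchy--Schwarz inequality gives
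\begin{equation}\label{dix}
\|\beta e^{i\lambda}\|\le1+\big(\vol B'/\vol B\big)^{1/2}\le C(\tau L)^{d/2}.
\end{equation}

Since $\M$ is commutative, (\ref{far}), (\ref{small}) and (\ref{cut}) combine to give
\[
Pe^{i\mu}=PE_1\cdots E_l\,e^{i\mu'}\,e^{iS(\mu''-\lambda)}\,R\,\beta e^{i\lambda}.
\]
By (\ref{mid})--(\ref{dix}), its norm is at most $C\tau^{ml}(\tau L)^{d/2}$. This completes the proof.
\end{proof}

\subsection{Functional calculus and division}
Put $N=N_0+3$ and $K=N+2$.

\begin{cor}\label{calc}
Let $\mu,\lambda\in\M$ have norm at most $1$.
\begin{enumerate}
\item If $F:\C^2\to\C$ is of class $C^N$ in the real sense, then $F(\hat\mu,\hat\lambda)=\hat\xi$ for some $\xi\in\M$, and $\|\xi\|$ is at most $C$ times the $C^N$ norm of $F$ on the ball of radius $2$.
\item If $|\hat\mu(\pi)|\le|\hat\lambda(\pi)|$ for all $\pi$, then $\mu^K=\lambda\xi$ for some $\xi\in\M$ with $\|\xi\|\le C$.
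\item If $|\hat\lambda(\pi)|\ge\varepsilon>0$ for all $\pi$, then $\lambda$ is invertible in $\M$ and $\|\lambda^{-1}\|\le C\varepsilon^{-K}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The real and imaginary parts of $\hat\mu$ and $\hat\lambda$ are the transforms of Hermitian measures $\eta_1,\dots,\eta_4$ of norm at most $1$. After a cutoff we may assume that $F$ is supported in the ball of radius $2$. Write $F(x)=\int_{\R^4}\tilde F(y)e^{i\langle x,y\rangle}dy$ and put
\[
\xi=\int_{\R^4}\tilde F(y)\exp\Big(i\sum_jy_j\eta_j\Big)\,dy .
\]
Theorem~\ref{master} gives $\|\xi\|\le C\int|\tilde F(y)|(1+|y|)^{N_0}dy$. As $N>N_0+2$, this is at most $C\|F\|_{C^N}$, by the Cauchy--Schwarz inequality and Plancherel's theorem.

(2) Put $F(v,y)=\zeta(|v/y|)\,v^K/y$ for $y\ne0$, and $F(v,0)=0$. This function is smooth away from the origin and homogeneous of degree $N+1$, so it is of class $C^N$. We have $yF(v,y)=v^K$ whenever $|v|\le|y|$. Now apply (1).

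(3) Apply (2) with $\mu=\varepsilon\delta$.
\end{proof}

No bound such as (3) holds on the circle, even for measures of the form $z\delta+k$ with $k\in L^1$ (see \cite{Ni}).

\section{Analyticity of Hunt semigroups}\label{s5}

We begin in discrete time. Power-bounded operators that satisfy the estimate below are called Ritt operators (see, e.g., \cite{Du}).

\begin{theorem}\label{ritt}
If $\mu$ is a central probability measure with $\mu(\Omega)\ge1/\#Z$, then
\[
\|\mu^{n+1}-\mu^n\|\le\frac C{n+1}\qquad(n\ge0).
\]
In particular, this holds for all central probability measures if $Z$ is trivial.
\end{theorem}

\begin{proof}
For $n\ge1$, the probability measure $\lambda=\sum_{k\ge0}n^k(n+1)^{-k-1}\mu^k$ is the inverse of $\delta+n(\delta-\mu)$. By Corollary~\ref{stolz},
\[
|\hat\mu|^n\,|1+n(1-\hat\mu)|\le1+Cn(1-|\hat\mu|)|\hat\mu|^n\le C_1
\]
for a constant $C_1\ge1$. So Corollary~\ref{calc}(2) applies to $\mu^n/C_1$ and $\lambda$. It gives $\|(\delta+n(\delta-\mu))\mu^{Kn}\|\le C$, and hence $\|(\delta-\mu)\mu^{Kn}\|\le C/n$. The theorem follows because $\|(\delta-\mu)\mu^k\|$ is nonincreasing in $k$.
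\end{proof}

Let $(\mu_t,t\ge0)$ be a central semigroup. Its Hunt semigroup is given by $T_tF(x)=\int F(xy)\,\mu_t(dy)$, and we let it act on $C(G)$ or on $L^p(G)$ with $1\le p<\infty$. Its generator $\A$ multiplies the matrix coefficients of $\pi$ by $-\psi(\pi)$. These coefficients span a dense invariant subspace, which is therefore a core.

\begin{theorem}\label{analytic}
The following hold for every central semigroup, on each of these spaces.
\begin{enumerate}
\item We have $\|\mu_{t+s}-\mu_t\|\le Cs/t$ and $\|\A T_t\|\le C/t$ for $s,t>0$. So $(T_t)$ is a bounded analytic semigroup in a sector that depends only on $G$.
\item The spectrum of $\A$ is the closure of the range of $-\psi$.
\item Suppose that the semigroup is symmetric, and that $F\in C^N[0,\infty)$ satisfies $|F^{(k)}(x)|\le e^{-(N+1)x}$ for $x\ge0$ and $0\le k\le N$. Then, for every $t>0$, the operator $F(-t\A)$ is convolution by a measure of norm at most $C$. In particular, $(T_t)$ extends analytically to $\re z>0$, with
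\[
\|T_z\|\le C(|z|/\re z)^N .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For small $s$ we have $\mu_s(\Omega)\ge1/\#Z$. With $n=\lfloor t/s\rfloor$, Theorem~\ref{ritt} gives
\[
\|\mu_{t+s}-\mu_t\|\le\|\mu_s^{n+1}-\mu_s^n\|\le Cs/t .
\]
The triangle inequality extends this to all $s$. Letting $s\downarrow0$ bounds $\A T_t$ on the domain of $\A$, and so on the whole space, since $\A$ is closed. This bound implies analyticity (\cite{Pa}, Section~2.5).

(2) The points $-\psi(\pi)$ are eigenvalues. Let $z$ lie outside their closure, and put $\lambda=\int_0^\infty e^{-t}\mu_t\,dt$. The measure $\delta+(z-1)\lambda$ has transform $(z+\psi)/(1+\psi)$, which is bounded away from zero. By Corollary~\ref{calc}(3) it is invertible. So $(z+\psi)^{-1}$ is the transform of a measure, and convolution by this measure inverts $z-\A$.

(3) Here $\hat\mu_t$ takes values in $(0,1]$. The function $y\mapsto F(-\log y)$, extended by $0$ at $y=0$, has $C^N[0,1]$ norm at most $C$. Extend it to $\C$ and apply Corollary~\ref{calc}(1) to $\mu_t$.

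For the last assertion take $t=\re z/(N+1)$ and $F(x)=(t/|z|)^Ne^{-zx/t}$. This shows that $e^{-z\psi}$ is the transform of a measure of norm at most $C(|z|/\re z)^N$. A locally bounded family of measures with holomorphic Fourier coefficients is holomorphic in norm.
\end{proof}

By (3), the Bochner--Riesz means $(1+t\A)_+^{N+1}$ are uniformly bounded on $L^1(G)$ for all symmetric central generators. Part (1) fails on every compact connected Lie group that is not semisimple, as translation along a central circle shows.

\section{The uniform limit theorem}\label{s6}

Let $\mathcal D$ be the set of all infinitely divisible probability measures on $G$, central or not. Put
\[
\Psi_G(n)=\sup_\mu\ \inf_{D\in\mathcal D}\|\mu^n-D\|,
\]
where the supremum is over all central probability measures.

\begin{theorem}\label{kolm}
Let $G$ be a compact connected semisimple Lie group.
\begin{enumerate}
\item For every central probability measure $\mu$ there is $z\in Z$ such that, for all $n\ge1$,
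\[
\big\|\mu^n-\delta_{z^n}\Poi(n\,\delta_{z^{-1}}\mu)\big\|\le C/n .
\]
Consequently $\Psi_G(n)\le C/n$.
\item For all sufficiently large $n$, we have $\Psi_G(n)\ge c/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $z$ with $\mu(z\Omega)\ge1/\#Z$. The approximating measure is infinitely divisible, because $z^n$ has roots of all orders in $G$ and point masses commute with central measures. Replacing $\mu$ by $\delta_{z^{-1}}\mu$, we may assume that $z=e$.

Averaging Theorem~\ref{ritt} over a Poisson number of steps gives $\|(\mu-\delta)\Poi(t\mu)\|\le C/(t+1)$ for $t\ge0$. Splitting the powers in half, we see that $(\mu-\delta)^2\mu^k$ and $(\mu-\delta)^2\Poi(k\mu)$ both have norm at most $C/(k+1)^2$. Now
\begin{gather*}
\Poi(\mu)-\mu=(\mu-\delta)^2\int_0^1(1-s)\Poi(s\mu)\,ds,\\
\Poi(n\mu)-\mu^n=\sum_{k=0}^{n-1}(\Poi(\mu)-\mu)\,\mu^k\,\Poi((n-1-k)\mu).
\end{gather*}
In each of the $n$ terms, either $k$ or $n-1-k$ is at least $(n-1)/2$. So each term has norm at most $C/n^2$.

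(2) Choose a noncentral $g$ that is conjugate to $g^{-1}$, such as the exponential of a small multiple of a coroot. Let $\chi=\tr\Ad$ and
\[
F=(d-\chi)(\chi-\chi(g))^2=\sum_\pi a_\pi\tr\pi .
\]
The sum is finite, and the $a_\pi$ are real. The function $F$ is nonnegative, and it vanishes at $e$ and on the class of $g$. The support of $\sigma_g^2$ is connected and contains both $e$ and noncentral elements. So $\chi$ is not constant on it, and $I:=\int F\,d\sigma_g^2>0$.

For a probability measure $D$ such that $\pi(D)$ is invertible whenever $a_\pi\ne0$, put
\[
\Phi(D)=\sum_{a_\pi\ne0}a_\pi\log|\det\pi(D)|.
\]
We claim that $\Phi(D)\ge0$ if $D\in\mathcal D$. By the embedding theorem for compact Lie groups (\cite{He}, pages 220--221), $D=D_1$ for a weakly continuous convolution semigroup $(D_t)$ in which $D_0$ is idempotent. For the representations in question, the invertibility of $\pi(D_1)$ forces $\pi(D_0)$ to be the identity, so that $\pi(D_t)=e^{tA_\pi}$ for some matrix $A_\pi$. The function $\int F\,dD_t=\sum a_\pi\tr e^{tA_\pi}$ is nonnegative, and it equals $F(e)=0$ at $t=0$. Its derivative there is $\sum a_\pi\re\tr A_\pi=\Phi(D)$, which proves the claim.

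Now take $\mu=\delta+(\sigma_g-\delta)/n$ with $n\ge3$. The numbers $\varphi_\pi(g)$ are real, and $\sum a_\pi d_\pi\varphi_\pi(g)^k=\int F\,d\sigma_g^k$ equals $0$, $0$ and $I$ for $k=0$, $1$ and $2$. Hence
\[
\Phi(\mu^n)=n\sum_\pi a_\pi d_\pi\log\Big(1+\frac{\varphi_\pi(g)-1}n\Big)=-\frac I{2n}+O(n^{-2}).
\]
Each $\pi(\mu^n)$ is a scalar in $[1/27,1]$. So $\Phi$ is defined and Lipschitz, with a constant independent of $n$, on a total variation ball of fixed radius about $\mu^n$. It follows that $\|D-\mu^n\|\ge c/n$ for all $D\in\mathcal D$ when $n$ is large.
\end{proof}

The approximating measure in (1) is a shifted accompanying law, as in the classical theory \cite{AZ}. Our last result shows that uniform approximation characterizes the semisimple groups. It is an analogue of Zaitsev's theorem on the line \cite{Za}, and we give a direct proof.

\begin{theorem}\label{torus}
If a compact connected Lie group $G$ is not semisimple, then $\Psi_G(n)\ge1/15$ for all odd $n$.
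\end{theorem}

\begin{proof}
There is a continuous homomorphism $\xi:G\to\R/\Z$ whose restriction to the centre is onto. Choose central elements $z_1,\dots,z_M$ whose images satisfy no nontrivial integer relation. Identify the group generated by these images with $\Z^M$, and let $\mu$ be uniform on $\{z_1,\dots,z_M\}$.

Call a pair of points of $\R/\Z$ \emph{good} if both lie in $\Z^M$, have nonnegative coordinates with sum $n$, and have disjoint supports. Two independent samples from $\xi_*\mu^n$ form a good pair with probability at least $1-n^2/M$.

Let $D\in\mathcal D$ and $\eta=\|D-\mu^n\|$. Take independent variables $X_1,\dots,X_5$ whose law is a convolution square root of $\xi_*D$, and put $Y_{ij}=X_i+X_j$. There are $15$ unordered pairs of disjoint two-element sets $\{i,j\}$, $\{k,l\}$. For each of them, $(Y_{ij},Y_{kl})$ is good with probability at least $1-n^2/M-\eta$.

Suppose that all $15$ pairs are good. Then $v_i:=2X_i=Y_{ij}+Y_{ik}-Y_{jk}$ lies in $\Z^M$ and has coordinate sum $n$, and $v_i+v_j=2Y_{ij}$. Since $n$ is odd, $v_1$ has an odd coordinate. In that coordinate all five $v_i$ are odd, and at most one of them is negative. So four of them, say $v_i,v_j,v_k,v_l$, are positive there. Then the supports of $Y_{ij}$ and $Y_{kl}$ meet, which is a contradiction.

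Hence $15(\eta+n^2/M)\ge1$ for every $D\in\mathcal D$. Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ap} D. Applebaum, Infinitely divisible central probability measures on compact Lie groups---regularity, semigroups and transition kernels, \emph{Ann. Probab.} \textbf{39} (2011), 2474--2496.

\bibitem{Ap2} D. Applebaum, Smoothness of densities on compact Lie groups, arXiv:1109.3051.

\bibitem{AZ} T. V. Arak and A. Yu. Zaitsev, \emph{Uniform Limit Theorems for Sums of Independent Random Variables}, Proc. Steklov Inst. Math. \textbf{174}, Amer. Math. Soc., 1988.

\bibitem{BB} R. Ba\~nuelos and F. Baudoin, Trace asymptotics for subordinate semigroups, arXiv:1308.4944.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 981--1015.

\bibitem{Di} J. Dixmier, Op\'erateurs de rang fini dans les repr\'esentations unitaires, \emph{Publ. Math. IH\'ES} \textbf{6} (1960), 13--25.

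\bibitem{Du} N. Dungey, Subordinated discrete semigroups of operators, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 1721--1741.

\bibitem{ER} P. Etingof and E. Rains, Bounds for asymptotic characters of simple Lie groups, arXiv:2405.10341.

\bibitem{Fr} J. Franke, On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains, \emph{Math. Nachr.} \textbf{125} (1986), 29--68.

\bibitem{GM} D. Geller and A. Mayeli, Continuous wavelets on compact manifolds, \emph{Math. Z.} \textbf{262} (2009), 895--927.

\bibitem{GT} A. Gomilko and Yu. Tomilov, On subordination of holomorphic semigroups, \emph{Adv. Math.} \textbf{283} (2015), 155--194.

\bibitem{Ha} K. E. Hare, The size of characters of compact Lie groups, \emph{Studia Math.} \textbf{129} (1998), 1--18.

\bibitem{HW} P. Hartman and A. Wintner, On the infinitesimal generators of integral convolutions, \emph{Amer. J. Math.} \textbf{64} (1942), 273--298.

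\bibitem{HKKR} H. Helson, J.-P. Kahane, Y. Katznelson and W. Rudin, The functions which operate on Fourier transforms, \emph{Acta Math.} \textbf{102} (1959), 135--157.

\bibitem{He} H. Heyer, \emph{Probability Measures on Locally Compact Groups}, Springer, 1977.

\bibitem{Hu} G. A. Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer. Math. Soc.} \textbf{81} (1956), 264--293.

\bibitem{Ja} B. Jawerth, Some observations on Besov and Lizorkin--Triebel spaces, \emph{Math. Scand.} \textbf{40} (1977), 94--104.

\bibitem{KS} V. Knopova and R. L. Schilling, A note on the existence of transition probability densities of L\'evy processes, \emph{Forum Math.} \textbf{25} (2013), 125--149.

\bibitem{Ko} A. N. Kolmogorov, Two uniform limit theorems for sums of independent random variables, \emph{Theory Probab. Appl.} \textbf{1} (1956), 384--394.

\bibitem{LZ} X. Li and Y. Zhang, Rootwise estimates for Weyl alternants, arXiv:2609.32214.

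\bibitem{Li} M. Liao, L\'evy processes and Fourier analysis on compact Lie groups, \emph{Ann. Probab.} \textbf{32} (2004), 1553--1573.

\bibitem{LW} M. Liao and L. Wang, L\'evy--Khinchin formula and existence of densities for convolution semigroups on symmetric spaces, \emph{Potential Anal.} \textbf{27} (2007), 133--150.

\bibitem{Ni} N. Nikolski, In search of the invisible spectrum, \emph{Ann. Inst. Fourier} \textbf{49} (1999), 1925--1998.

\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Ra} D. L. Ragozin, Central measures on compact simple Lie groups, \emph{J. Funct. Anal.} \textbf{10} (1972), 212--229.

\bibitem{Ru} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{SS} A. Seeger and C. D. Sogge, On the boundedness of functions of (pseudo-)differential operators on compact manifolds, \emph{Duke Math. J.} \textbf{59} (1989), 709--736.

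\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{Za} A. Yu. Zaitsev, An example of a distribution whose set of $n$-fold convolutions is uniformly separated from the set of infinitely divisible laws in distance in variation, \emph{Theory Probab. Appl.} \textbf{36} (1991), 419--425.

\bibitem{Zh} Y. Zhang, Pointwise character bounds for $\mathrm{SU}(3)$, arXiv:2604.17589.

\end{thebibliography}

\end{document}
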